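\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\proj}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fw}{\mathfrak w}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
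\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}
\numberwithin{thm}{subsection}

\title{Nonarchimedean integral geometry in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a local field of characteristic $p>0$. We prove the integral geometry formula for homogeneous spaces of compact $K$--analytic groups, which B\"urgisser, Kulkarni and Lerario established in characteristic zero. The other half of their theorem, the almost sure transversality of random translates, is false over $K$, and we determine by how much. If the expected dimension of the intersection is $d$, then the points where the tangent spaces meet in excess at least $e\ge1$ almost surely form a set of dimension at most $d-e(p-1)$, and this is optimal. A second bound depends only on the Lie algebras involved. As an application we determine, for every $p$, the flag varieties of split simple groups on which the theorem of characteristic zero holds word for word. For the Grassmannian of $k$--planes in $K^n$ this happens if and only if $p>(k-1)(n-k-1)$.
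\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Integral geometry over local fields}

Poincar\'e's formula computes the average volume of the intersection of randomly moved submanifolds. Howard~\cite{Ho} proved it for Riemannian homogeneous spaces, and Kulkarni and Lerario~\cite{KL} found its analogue for $p$--adic projective spaces. B\"urgisser, Kulkarni and Lerario \cite[Theorem~1.3.1]{BKL} extended it to homogeneous spaces of compact analytic groups over any nonarchimedean local field of characteristic zero. Their theorem makes two assertions: random translates of submanifolds are almost surely transversal, and the expected volume of their intersection is an explicit integral.

The purpose of this paper is to treat the remaining nonarchimedean local fields, $K=\F_q(\!(t)\!)$. The obstacle, pointed out in~\cite{BKL}, is that Sard's lemma fails there. As Deligne observed (see \cite[\S2.3]{TVVW}), the map
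\begin{equation}\label{eq:F}
 F\colon K^p\to K,\qquad F(y)=y_1^p+ty_2^p+\dots+t^{p-1}y_p^p,
\end{equation}
is surjective although its derivative is zero. Taylor, Varadarajan, Virtanen and Weisbart \cite[Theorem~2.5]{TVVW} proved that Sard's lemma survives for maps of relative dimension less than $p-1$. A quantitative version in relative dimension zero is due to Lapid and Shusterman~\cite{LS}.

Over algebraically closed fields the corresponding difficulty is classical. Kleiman's transversality theorem \cite{Kl} holds on projective spaces in every characteristic, but in characteristic $p$ it fails on all other Grassmannians; see \cite[Example~9]{Kl} and~\cite{Va}. For Schubert varieties there are positive results, see~\cite{Va} and the preprint~\cite{W}; the latter works with cotangent bundles and Springer fibres. We deal with arbitrary submanifolds and with $K$--rational points, and for these the answer turns out to depend on the size of~$p$.

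\subsection{Homogeneous spaces with $R$--structure}\label{se:notation}

From now on $K=\F_q(\!(t)\!)$ has characteristic $p$, and $R=\F_q[\![t]\!]$. We put $|t|=q^{-1}$ and use the maximum norm on $K^n$. Manifolds are $K$--analytic, second countable and of pure dimension, and submanifolds are locally closed. We write $\dim$ for Hausdorff dimension, computed in charts, with $\dim\emptyset=-\infty$. On manifolds this is the usual dimension.

We use the language of \cite{BKL}, which makes sense in any characteristic. An \emph{$R$--structure} on a manifold $X$ is a locally constant family of lattices in its tangent spaces. It passes to submanifolds, and it defines norms on the exterior powers of the cotangent spaces and a volume form $\Omega_X$. An analytic map whose derivative at a point is an isometric embedding preserves distances near that point. Hence $d$--dimensional Hausdorff measure, computed in charts where the lattices are the standard ones, is a well defined measure $|\cdot|_d$ on $X$. On $d$--dimensional submanifolds it is the volume $|\cdot|$ of~\cite{BKL}.

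Let $G$ be a compact analytic group with an $R$--structure invariant under left and right translations. Let $H$ be a closed subgroup that is a submanifold, and let $\fh\subseteq\fg$ be the Lie algebras. Then $M=G/H$ is a manifold with base point $y_0$ and tangent space $\fg/\fh$ at $y_0$ \cite[Part~II, Ch.~IV, \S5]{Se}. We give it the quotient $R$--structure and assume $N:=\dim M\geq1$.

Let $Y_1,\dots,Y_m\subseteq M$ be submanifolds. We always assume that the \emph{expected dimension}
\[
 d:=N-\textstyle\sum_i\codim Y_i
\]
is nonnegative. For $g=(g_1,\dots,g_m)\in G^m$ and $e\geq1$ put
\[
 I(g):=\bigcap_i g_iY_i,\qquad
 I_e(g):=\Big\{x\in I(g)\ \Big|\ \dim\bigcap_iT_x(g_iY_i)\geq d+e\Big\}.
\]
Thus $I_1(g)$ is the set of points where the intersection is not transversal.

For subspaces $V_i$ of a cotangent space, $\sigma(V_1,\dots,V_m)$ denotes the norm of the wedge product of $R$--bases of the $V_i$. Write $N_yY$ for the conormal space of $Y$ at $y$. The \emph{average scaling factor} of \cite{BKL} is
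\[
 \sigma_H(y_1,\dots,y_m):=\E\,\sigma\big(N_{y_0}(g_1Y_1),\dots,N_{y_0}(g_mY_m)\big)\qquad(y_i\in Y_i),
\]
where the $g_i$ are independent and uniform in the cosets $\{g\in G\mid gy_i=y_0\}$.

\subsection{The integral geometry formula in positive characteristic}

We attach to the homogeneous space the number
\[
 \iota:=\max\big\{\dim\fw/\fh\ \big|\ \fh\subseteq\fw\subseteq\fg\text{ a linear subspace with }\fw+[\fw,\fw]\neq\fg\big\}.
\]

\begin{thm}\label{thm:main}
In the above setting the following holds, for every $p$.
\begin{enumerate}
\item For almost all $g\in G^m$ and all $e\geq1$,
\[
 \dim I_e(g)\leq\min\{d,\iota-1\}-e(p-1).
\]
In particular, $I(g)$ is almost surely the union of a transversal intersection and a set of dimension less than $d$. The latter set is empty if $p>\min\{d+1,\iota\}$.
\item For uniformly random $g\in G^m$,
\[
 \E\,|g_1Y_1\cap\dots\cap g_mY_m|_d=\frac1{|G/H|^{m-1}}\int_{Y_1\times\dots\times Y_m}\sigma_H\,\Omega_{Y_1\times\dots\times Y_m}.
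\]
\item For every $K$ and all integers $e\geq1$ and $d\geq e(p-1)$, there are $G,H,Y_1,Y_2$ with expected dimension $d$ such that $\dim I_e(g)=d-e(p-1)$ for all $g$.
\end{enumerate}
\end{thm}

So the formula of \cite{BKL} is valid over every nonarchimedean local field. Its transversality assertion holds for all homogeneous spaces exactly in the range $d\leq p-2$. This range contains the case $d=0$ of enumerative problems, whatever $p$ is.

\begin{example}
Let $p=2$ and $G=\GL_5(R)$. Describe planes in $K^5=K^2\times K^3$ as graphs $z=(x_{ij})u$ of $3\times2$ matrices. Let $Y_1$ be given by
\[
 x_{11}=x_{21}=0,\qquad x_{31}=x_{12}^2+tx_{22}^2,
\]
and let $Y_2$ consist of all planes in a fixed hyperplane. Here $d=3+4-6=1$. Almost every hyperplane has an equation $z_3=a_1u_1+a_2u_2+b_1z_1+b_2z_2$. It contains exactly one plane of $Y_1$, because $x_{12}^2+tx_{22}^2=a_1$ has exactly one solution. The random intersection is therefore a single point instead of a curve.
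\end{example}

\subsection{Transversality on flag varieties}

We say that $G/H$ has the \emph{Kleiman property} if, for all $m$ and all $Y_1,\dots,Y_m$, the set $I_1(g)$ is almost surely empty. By Theorem~\ref{thm:main}(2), this means that \cite[Theorem~1.3.1]{BKL} holds on $G/H$ word for word. We decide this property for the spaces of Schubert calculus.

Let $\bG$ be a split connected reductive group over $R$ with irreducible root system $\Phi$, and let $\bP\neq\bG$ be a standard parabolic subgroup. Take $G=\bG(R)$ and $H=\bP(R)$, so that $M=(\bG/\bP)(K)$. Let $\Phi_P$ be the set of roots of the unipotent radical of $\bP$, so that $N=\#\Phi_P$, and let $\theta$ be the highest root. Define
\begin{equation}\label{eq:tau}
 \tau:=N+1-\hgt\theta^\vee-\min\{\hgt\beta^\vee\mid\beta\in\Phi_P\text{ long}\}.
\end{equation}
Heights of coroots refer to the simple coroots, and all roots count as long if $\Phi$ is simply laced. We number the simple roots as in~\cite{Bo} and write $\bP_k$ for the maximal parabolic subgroup with $\alpha_k\in\Phi_P$. Recall that $p$ is \emph{good} for $B_n$ and $C_n$ if $p\geq3$, and for $F_4$ and $G_2$ if $p\geq5$.

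\begin{thm}\label{thm:flag}
Let $M=(\bG/\bP)(K)$.
\begin{enumerate}
\item If $\tau\geq p$, there are $Y_1,Y_2$ such that $\dim I_1(g)\geq\tau-p$ for all $g$ in a nonempty open subset of $G^2$.
\item If $\Phi$ is simply laced or $p$ is good, then for all $Y_1,\dots,Y_m$ and $e\geq1$ we have $\dim I_e(g)\leq\tau-1-e(p-1)$ almost surely. Thus $\tau-p$ is the optimal bound for $\dim I_1(g)$.
\item For arbitrary $\Phi$ and $p$, the space $M$ has the Kleiman property if and only if $p>\tau$ and $(\Phi,\bP,p)$ is none of
\begin{equation}\label{eq:exc}
 (B_n,\bP_n,2),\quad(C_n,\bP_1,2),\quad(G_2,\bP_1,2),\quad(G_2,\bP_1,3)\qquad(n\geq2).
\end{equation}
\end{enumerate}
\end{thm}

The pairs $(\Phi,\bP)$ in \eqref{eq:exc} are the exceptional ones of Demazure~\cite{De}, for which $\bG/\bP$ is homogeneous under a larger simple group. In type $A_{n-1}$ we have $\hgt\theta^\vee=n-1$, and the minimum in \eqref{eq:tau} is $1$. This gives the following.

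\begin{cor}
Under $\GL_n(R)$, a variety of partial flags in $K^n$ of dimension $N\geq1$ has the Kleiman property if and only if $p>N-n+1$. For the Grassmannian of $k$--planes, the condition reads $p>(k-1)(n-k-1)$.
\end{cor}

For arbitrary $G/H$ we have the sufficient condition $p>\iota$, but we do not obtain an exact criterion. Remark~\ref{re:nolie} shows that no exact criterion can be formulated in terms of the pair $(\fg,\fh)$.

\subsection{A sharp form of Sard's lemma}

The analytic tool behind Theorem~\ref{thm:main} is a version of Sard's lemma without restriction on $p$. By \emph{corank} we mean the dimension of the cokernel.

\begin{thm}\label{thm:sard}
Let $\varphi\colon X\to Y$ be an analytic map, let $e\geq1$, and let $C_e$ be the set where the derivative of $\varphi$ has corank at least $e$. Then for almost all $y\in Y$,
\[
 \dim\big(C_e\cap\varphi^{-1}(y)\big)\leq\dim C_e-\dim Y-e(p-1).
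\]
\end{thm}

For $e=1$ and $\dim X-\dim Y<p-1$ this recovers \cite[Theorem~2.5]{TVVW}. From the proof given there we borrow the idea of combining an estimate of order $p$ with a count of balls.

\section{Preliminaries}

The implicit function theorem, and the change of variables formula for bianalytic maps, hold in every characteristic; see \cite{Se} and \cite[\S7.4]{Ig}. We use them freely.

\subsection{Functions with zero derivative}

The elements $1,t,\dots,t^{p-1}$ form a basis of $K$ over its subfield of $p$th powers, and $|F(y)|=\max_j|t|^{j-1}|y_j|^p$. So the map $F$ of \eqref{eq:F} is an additive homeomorphism, and it maps $R^p$ onto $R$.

Let $A_n$ be the ring of power series over $K$ in $x_1,\dots,x_n$ whose coefficients tend to zero. After rescaling, every analytic function is locally an element of $A_n$, viewed as a function on $R^n$. Write each coefficient of $h\in A_n$ as $F(c)$, and use $F(c)x^{p\beta}=F(cx^\beta)$. This gives
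\begin{equation}\label{eq:dec}
 h=\sum_{\alpha\in\{0,\dots,p-1\}^n}x^\alpha\,F(h_{\alpha,1},\dots,h_{\alpha,p}),\qquad h_{\alpha,j}\in A_n.
\end{equation}
If $dh=0$, only the term $\alpha=0$ occurs. Hence \emph{an analytic function with zero derivative is locally of the form $F\circ\kappa$, where $\kappa$ is an analytic map to $K^p$.}

\subsection{Analytic subsets}

A subset of a manifold is \emph{analytic} if near every point of the manifold it is the common zero set of finitely many analytic functions.

\begin{lemma}\label{le:strat}
The zero set in $R^n$ of a nonzero $f\in A_n$ is covered by countably many submanifolds of dimension $n-1$. Every analytic subset of a manifold is a countable union of submanifolds.
\end{lemma}

\begin{proof}
Let $\mathcal A\subseteq A_n$ be the smallest set that contains $f$ and is closed under partial derivatives and under the operations $h\mapsto h_{\alpha,j}$. It is countable. So it suffices to find, for each zero $a$ of $f$, some $h\in\mathcal A$ with $h(a)=0$ and $d_ah\neq0$.

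Suppose there is none. Among the nonzero members of $\mathcal A$ vanishing at $a$, choose $h$ with the least order of vanishing $\nu\geq1$. By our supposition, all iterated partial derivatives of $h$ vanish at $a$. The functions $c_\alpha=F(h_{\alpha,1},\dots,h_{\alpha,p})$ have zero derivative. Hence the polynomial $\sum_\alpha c_\alpha(a)x^\alpha$ also vanishes at $a$ together with all its iterated derivatives. It has degree less than $p$ in each variable, so it is zero. As $F$ is injective, all $h_{\alpha,j}$ vanish at $a$, and therefore they do so to order at least $\nu$. By \eqref{eq:dec}, $h$ vanishes to order at least $p\nu$, a contradiction.

The second assertion follows by induction on the dimension of the ambient manifold. Locally, an analytic subset is either everything or is covered by countably many submanifolds of smaller dimension, each of which it meets in an analytic subset.
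\end{proof}

\subsection{Proof of Theorem~\ref{thm:sard}}

Put $k=\dim Y$. By Lemma~\ref{le:strat}, $C_e$ is a countable union of submanifolds, and restricting $\varphi$ does not lower the corank. It therefore suffices to prove the following claim: \emph{if $\dim Z=n$ and $\varphi\colon Z\to Y$ has corank at least $e$ everywhere, then almost all fibres have dimension at most $n-k-e(p-1)$.}

We use induction on $n$. We may assume that $Z=R^n$, $Y=K^k$ and that $\varphi$ has components in $A_n$. Let $\rho$ be the maximal rank of the derivative. The points of smaller rank are zeros of a nonzero minor. They are dealt with by Lemma~\ref{le:strat} and the induction hypothesis.

Near a point of rank $\rho$, we take $\rho$ components of $\varphi$ as part of a coordinate system. After affine changes in source and target,
\[
 \varphi(x,y)=(x,\psi(x,y)),\qquad(x,y)\in R^\rho\times R^{n-\rho},
\]
where $\psi$ has components in $A_n$. Since the rank is at most $\rho$, we have $\partial\psi/\partial y=0$. Thus $\psi$ is a series in $x$ and the $y_i^p$, and
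\[
 \|\psi(x,y)-\psi(x,y')\|\leq C\|y-y'\|^p.
\]
If $B\subseteq R^{n-\rho}$ is a ball of radius $q^{-j}$, Fubini's theorem shows that the compact set $\varphi(R^\rho\times B)$ has measure $O(q^{-jp(k-\rho)})$. Let $n_j(v)$ be the number of such balls with $v\in\varphi(R^\rho\times B)$. Then
\[
 \int_{K^k}n_j(v)\,dv=O(q^{js}),\qquad s:=n-\rho-p(k-\rho)\leq n-k-e(p-1).
\]
Consequently $\sum_jj^{-2}q^{-js}n_j(v)<\infty$ for almost all $v$. The coordinate $x$ is constant on a fibre, so for these $v$ the fibre over $v$ is covered by $O(j^2q^{js})$ balls of radius $q^{-j}$. It thus has dimension at most $s$, and it is empty if $s<0$. \qed

\subsection{Fibre integration}

The next lemma is the usual computation with Gelfand--Leray forms. It involves only submersions, so the characteristic plays no role. All integrals refer to the volume forms of the induced $R$--structures.

\begin{lemma}\label{le:fib}
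Let $A,B$ be manifolds with $R$--structures, and let $X$ be the zero set of an analytic map $f=(f_1,\dots,f_c)$ on an open subset of $A\times B$. Suppose that
\[
 J_A:=\|d_Af_1\wedge\dots\wedge d_Af_c\|\quad\text{and}\quad J_B:=\|d_Bf_1\wedge\dots\wedge d_Bf_c\|
\]
are positive on $X$. Denote the slices of $X$ by $X_a\subseteq B$ and $X^b\subseteq A$. Then for every Borel function $h\geq0$ on $X$,
\[
 \int_{a\in A}\int_{X_a}\frac h{J_B}=\int_{b\in B}\int_{X^b}\frac h{J_A}.
\]
\end{lemma}

\begin{proof}
The statement is local, so we take coordinates $a,b$ in which the lattices are standard. Let $\omega$ be the top form on $X$ with $df_1\wedge\dots\wedge df_c\wedge\omega=da\wedge db$. Locally we can split $b=(b',b'')$ so that $|\det\partial f/\partial b''|=J_B$. Then $(a,b')$ are coordinates on $X$, and $|\omega|=J_B^{-1}|da\wedge db'|$. By Cramer's rule, $X_a$ is the graph of a function of $b'$ whose derivative has entries in $R$, so its volume form is $|db'|$. Hence the left side equals $\int_Xh\,|\omega|$. By symmetry, so does the right side.
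\end{proof}

Call $\pi\colon A\to B$ an \emph{$R$--submersion} if its derivatives map lattices onto lattices. The graph of such a map has local equations with $J_A=J_B=1$, whence
\begin{equation}\label{eq:sub}
 \int_Ah=\int_{b\in B}\int_{\pi^{-1}(b)}h.
\end{equation}
In particular $|G|=|H|\,|M|$.

\section{Integral geometry in positive characteristic}

\subsection{The incidence manifold}

The map $G^m\times M\to M^m$, $(g,x)\mapsto(g_i^{-1}x)_i$, is a submersion. Therefore
\[
 \cI:=\{(g,x)\in G^m\times M\mid x\in I(g)\}
\]
is a submanifold of dimension $m\dim G+d$. The derivative of the projection $\cI\to G^m$ has kernel $\bigcap_iT_x(g_iY_i)$. So its corank is at least $e$ exactly on the analytic subset $\cI_e:=\{(g,x)\mid x\in I_e(g)\}$.

For a nonempty submanifold $Z\subseteq\cI_1$ put
\[
 r(Z):=\dim Z-m\dim G+1.
\]
This number does not change when $Z$ is replaced by a nonempty open subset, which we call \emph{shrinking} $Z$. Lemma~\ref{le:strat} and Theorem~\ref{thm:sard} give the following.

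\begin{lemma}\label{le:r}
If $r(Z)\leq r$ for all nonempty submanifolds $Z\subseteq\cI_1$, then almost surely $\dim I_e(g)\leq r-1-e(p-1)$ for all $e\geq1$. \qed
\end{lemma}

Trivially $r(Z)\leq d+1$. The next proposition yields bounds that do not depend on the $Y_i$. We regard $g_1,\dots,g_m$ and $x$ as functions on $Z$. If $x=ay_0$ with $a\in G$, translation by $a$ identifies $T_xM$ with $\fg/\fh$, and $T_x^*M$ with $\fh^\perp\subseteq\fg^*$. We write $D_u$ for the derivative along a tangent vector~$u$.

\begin{prop}\label{pro:key}
Let $Z\subseteq\cI_1$ be a nonempty submanifold. After shrinking $Z$ and renumbering the $Y_i$, there are analytic maps $a\colon Z\to G$ and $\eta_1,\dots,\eta_m\colon Z\to\fh^\perp$ such that
\[
 x=ay_0,\qquad\eta_i\in N_x(g_iY_i),\qquad\textstyle\sum_i\eta_i=0,
\]
the map $\eta:=\eta_1$ has no zero, and the following holds. Put $\omega:=a^{-1}da$ and $\xi:=\eta\circ\Ad(a^{-1})$. Each tangent space of $Z$ contains a subspace $W$ with $\dim W\geq r(Z)$ such that:
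\begin{enumerate}
\item the derivative of $x$, which is $\omega$ modulo $\fh$, is injective on $W$;
\item for $u\in W$ we have $D_u\xi=0$, or equivalently $D_u\eta=\eta\circ\ad\omega(u)$;
\item $\eta$ vanishes on $\fw+[\fw,\fw]$, where $\fw:=\fh+\omega(W)$.
\end{enumerate}
In particular, $r(Z)\leq\iota$.
\end{prop}

We first deduce the main theorem, and prove the proposition in Section~\ref{se:key}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{se:mainproof}

Assertion (1) follows from Lemma~\ref{le:r} with $r=\min\{d+1,\iota\}$.

\smallskip
(2) By (1), almost surely $|I_1(g)|_d=0$. So it suffices to compute the expected volume of the manifold $I(g)\setminus I_1(g)$, which we do by a double fibration in the spirit of \cite{Ho,BKL}. This expectation and the right side of the formula are both additive under countable decompositions of the $Y_i$ into disjoint open subsets. We may therefore assume that $Y_i$ is the zero set of a map $f_i$ on an open subset of $M$, and that the differentials of the components of $f_i$ form an $R$--basis of each conormal space of $Y_i$.

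Take $A=G^m$, $B=M$ and $f(g,x)=(f_i(g_i^{-1}x))_i$, with zero set $\cI$. For fixed $x$, the map $\pi_x\colon G\to M$, $g\mapsto g^{-1}x$, is an $R$--submersion. Hence $J_A=1$ on $\cI$. Since $G$ preserves the $R$--structure of $M$,
\[
 J_B(g,x)=\sigma\big(N_x(g_1Y_1),\dots,N_x(g_mY_m)\big),
\]
and this is positive exactly on $\cI\setminus\cI_1$. Lemma~\ref{le:fib}, applied on the open set $\{J_B>0\}$ with $h=J_B$, gives
\[
 \int_{G^m}|I(g)\setminus I_1(g)|=\int_{x\in M}\int_{\prod_i\pi_x^{-1}(Y_i)}J_B(g,x).
\]
The restriction $\pi_x^{-1}(Y_i)\to Y_i$ is again an $R$--submersion. Its fibres $\{g\mid gy_i=x\}$ are two-sided translates of $H$. By \eqref{eq:sub} and the invariance of $\sigma$, the inner integral equals $|H|^m\int_{Y_1\times\dots\times Y_m}\sigma_H$ for every $x$. Integrating over $M$ and dividing by $|G|^m=|H|^m|M|^m$ proves the formula.

\smallskip
(3) Let $G$ be the additive group $R^{d+e}\times R^e$, and let $H=0$. Since $ep\leq d+e$, we can define $\psi\colon R^{d+e}\to R^e$ by applying $F$ to $e$ disjoint blocks of $p$ coordinates. Let $Y_1$ be the graph of $\psi$, and let $Y_2=R^{d+e}\times0$. The expected dimension is $d$. All tangent spaces of both submanifolds equal $K^{d+e}\times0$, so $I_e(g)=I(g)$. This set is a translate of a fibre of $\psi$, and so it is a copy of $R^{d+e-ep}$. \qed

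\subsection{Proof of Proposition~\ref{pro:key}}\label{se:key}

A local section of $G\to M$ provides $a$. The addition map $\bigoplus_iN_x(g_iY_i)\to\fh^\perp$ is a map of analytic vector bundles over $Z$, and it is nowhere injective. Where its rank is maximal, its kernel is a subbundle. After shrinking and renumbering, we thus get a section $(\eta_i)$ of the kernel with $\eta_1$ nowhere zero. Shrinking again and multiplying all $\eta_i$ by one analytic function, we arrange that
\begin{equation}\label{eq:norm}
 \xi(X_0)=1\quad\text{on $Z$, for a fixed }X_0\in\fg.
\end{equation}

Put $a_i=g_i^{-1}a$ and $\omega_i=a_i^{-1}da_i$. Then
\[
 \nu_i:=\omega-\omega_i=\Ad(a_i^{-1})\,g_i^{-1}dg_i.
\]
Since $a_iy_0=g_i^{-1}x$ stays in $Y_i$, the one-form $\langle\eta_i,\omega_i\rangle$ vanishes on $Z$. Take its exterior derivative and use the Maurer--Cartan equation $d\omega_i(u,v)=-[\omega_i(u),\omega_i(v)]$, which is valid in every characteristic. We get
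\begin{equation}\label{eq:MC}
 \langle D_u\eta_i,\omega_i(v)\rangle-\langle\eta_i,[\omega_i(u),\omega_i(v)]\rangle=\langle D_v\eta_i,\omega_i(u)\rangle.
\end{equation}

Fix $z\in Z$. Let $V$ be the kernel of $\nu=(\nu_i)\colon T_zZ\to\fg^m$, and let $C\subseteq(\fg^*)^m$ be the annihilator of its image. Then
\[
 \dim V-\dim C=\dim Z-m\dim G=r(Z)-1.
\]
The nonzero vector $(\eta_i)$ lies in $C$, because $\sum_i\eta_i=0$ and $\langle\eta_i,\omega_i\rangle=0$.

For $u\in V$ we have $\omega_i(u)=\omega(u)$ for all $i$. Put
\[
 L_i(u):=D_u\eta_i-\eta_i\circ\ad\omega(u),
\]
so that $\sum_iL_i(u)=0$. Equation \eqref{eq:MC} becomes
\begin{equation}\label{eq:L}
 \langle L_i(u),\omega_i(v)\rangle=\langle D_v\eta_i,\omega(u)\rangle\qquad(u\in V,\ v\in T_zZ).
\end{equation}
The right sides add up to zero. It follows that $\sum_i\langle L_i(u),\nu_i(v)\rangle=0$, that is, $L=(L_i)$ maps $V$ to $C$. Let $W\subseteq V$ be the preimage of the line spanned by $(\eta_i)$. Then
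\[
 \dim W\geq\dim V-(\dim C-1)=r(Z).
\]

The derivatives of all $g_i$ vanish on $V$, and $Z$ is a submanifold of $G^m\times M$. This proves (1).

For $u\in W$, the derivative $D_u\xi=L_1(u)\circ\Ad(a^{-1})$ is a multiple of $\xi$. By \eqref{eq:norm} it is zero. So $L_1(u)=0$, which is (2).

Finally, let $u,v\in W$ and $X\in\fh$. We have $\eta(\omega(u))=\eta(\omega_1(u))=0$. As $\eta$ takes its values in $\fh^\perp$, assertion (2) gives $\eta([\omega(u),X])=(D_u\eta)(X)=0$. By (2), and by \eqref{eq:L} for $i=1$,
\[
 \eta([\omega(v),\omega(u)])=\langle D_v\eta,\omega(u)\rangle=\langle L_1(u),\omega_1(v)\rangle=0.
\]
Since $[\fh,\fh]\subseteq\fh$, this proves (3). Together, (1) and (3) give $\dim W\leq\iota$. \qed

\subsection{A bound in terms of orbits}

To verify the Kleiman property it is enough to treat $m=2$. Indeed, the set of $g$ with $I_1(g)\neq\emptyset$ is $\sigma$--compact, hence measurable, and a transversal intersection is a submanifold. So the general case follows by induction and Fubini's theorem.

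For $m=2$ there is a further bound, a variant of the dimension count that handles projective spaces in~\cite{Kl}.

\begin{lemma}\label{le:orbit}
Let $G=\bG(R)$ and $H=\bH(R)$, where $\bG$ is a smooth affine group scheme over $R$ and $\bH$ is a smooth closed subgroup scheme. Let $m=2$, and let $Z,\eta$ be as in Proposition~\ref{pro:key}. If for some $z\in Z$ the orbit of $[\eta(z)]$ under the algebraic group $\bH_K$ has codimension $c$ in $\proj(\fh^\perp)$, then $r(Z)\leq c$.
\end{lemma}

\begin{proof}
Let $\lambda\colon Z\to\proj(T^*M)$ be the common conormal direction defined by $\eta$. Then $\lambda_i:=g_i^{-1}\lambda$ maps $Z$ to the projectivized conormal bundle of $Y_i$, a manifold of dimension $N-1$. Let $A$ be the completed local ring of $Z$ at $z$. Let $J\subseteq A$ be the ideal generated by the $2(N-1)$ components of $\lambda_1,\lambda_2$, in coordinates centred at $\lambda_1(z),\lambda_2(z)$.

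The map $(g_1,g_2,\lambda_1)$ is an immersion, since $x$ is an analytic function of it. Hence $A/J$ is a quotient of the completed local ring of $\bG_K^2$ at $(g_1(z),g_2(z))$. In $A/J$ the equations of the subscheme
\[
 \{(g_1,g_2)\in\bG_K^2\mid g_1\cdot\lambda_1(z)=g_2\cdot\lambda_2(z)\}
\]
hold. The $\bG_K$--orbit of $\lambda(z)$ has dimension $2N-1-c$, and this is the codimension of that subscheme. Krull's principal ideal theorem now gives
\[
 \dim Z\leq2(N-1)+2\dim G-(2N-1-c)=2\dim G+c-1.\qedhere
\]
\end{proof}

\begin{remark}\label{re:nolie}
Let $N=p+1$ and $H=\GL_N(R)$. Form $G=H\ltimes R^N$, where a matrix acts through its entrywise $p$th power, and $G'=H\times R^N$. The two pairs of Lie algebras are isomorphic. For $G$, the algebraic group $\GL_N$ is transitive on $\proj(\fh^\perp)$, so $G/H$ has the Kleiman property by Lemmas~\ref{le:orbit} and~\ref{le:r}. The example in Section~\ref{se:mainproof}, with $e=1$ and $d=p-1$, shows that $G'/H$ does not have it.
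\end{remark}

\section{Applications to the geometry of flag varieties}

In this section we prove Theorem~\ref{thm:flag}. Let $\bT\subseteq\bB\subseteq\bP$ be the split maximal torus and the Borel subgroup, with Lie algebras $\ft\subseteq\fb\subseteq\fp$. Statements about varieties refer to an algebraic closure of $K$.

We fix Chevalley root vectors $X_\beta$ and root subgroups $u_\beta(s)$, and we recall two facts \cite[Ch.~4]{Ca}. If $\beta+\gamma$ is a root, then $[X_\beta,X_\gamma]=\pm(j+1)X_{\beta+\gamma}$, where $j$ is maximal with $\gamma-j\beta\in\Phi$. If $\gamma\neq\pm\beta$ and $\gamma-\beta\notin\Phi$, then $\Ad(u_\beta(s))X_\gamma=\sum_{j\geq0}\pm s^jX_{\gamma+j\beta}$.

For $\beta\in\Phi$, let $\xi_\beta\in\fg^*$ be the linear form that takes the coefficient of $X_{-\beta}$. It has weight $\beta$, and the $\xi_\beta$ with $\beta\in\Phi_P$ form a basis of $\fp^\perp$.

\subsection{The largest Springer fibre}

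Write $\fp_x$ for the Lie algebra of the stabilizer of $x\in\bG/\bP$. For $\xi\in\fg^*$ consider the Springer fibre
\[
 \cS_\xi:=\{x\in\bG/\bP\mid\xi(\fp_x)=0\}.
\]
The following lemma explains the meaning of $\tau$. Its arguments are standard, and we give them because we need every characteristic.

\begin{lemma}\label{le:springer}
\leavevmode
\begin{enumerate}
\item The only $\bB$--stable line in $\fp^\perp$ is spanned by $\xi_\theta$.
\item The variety $\cS_{\xi_\theta}$ is a union of Schubert cells and has dimension $\tau$.
\item We have $\dim\cS_\xi\leq\tau$ for all $\xi\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The line of $\xi_\theta$ is $\bB$--stable, as $\theta$ is the highest weight. Any $\bT$--stable line in $\fp^\perp$ is spanned by some $\xi_\beta$. If $\beta\neq\theta$, there is a simple root $\alpha$ with $\beta+\alpha\in\Phi$. Let $\gamma$ be the top of the $\alpha$--string through $\beta$. Then $\xi_\beta$ vanishes on $X_{-\gamma}$ and takes the value $\pm1$ on $\Ad(u_\alpha(1))X_{-\gamma}$. So its line is not stable.

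(2) Since $\cS_{\xi_\theta}$ is $\bB$--stable, it is the union of the cells $\bB w\bP/\bP$ with $w^{-1}\theta\in\Phi_P$. Write $w=w_0v$, where $w_0$ is the longest element of the Weyl group and $v$ is shortest in its coset modulo the Weyl group of $\bP$. The cell then has dimension $N-\ell(v)$. The Weyl group of $\bP$ preserves $\Phi_P$. So we have to minimize $\ell(v)$ over all $v$ with $v\beta=-\theta$ for some $\beta\in\Phi_P$, which is necessarily long.

Define the level of a long root $\beta$ as $\hgt\beta^\vee-1$ if $\beta>0$, and as $\hgt\beta^\vee$ if $\beta<0$. For a simple root $\alpha\neq\pm\beta$ we have $|\langle\alpha,\beta^\vee\rangle|\leq1$. Hence a simple reflection changes the level by at most one. If $\beta\neq-\theta$, some simple $\alpha$ has $\langle\alpha,\beta^\vee\rangle>0$, and its reflection lowers the level. The least length of a $v$ with $v\beta=-\theta$ is therefore $\hgt\beta^\vee-1+\hgt\theta^\vee$. Now compare with \eqref{eq:tau}.

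(3) The points $[\xi]\in\proj(\fg^*)$ where $\dim\cS_\xi$ is maximal form a closed $\bG$--stable set, because $\bG/\bP$ is projective. By Borel's fixed point theorem it contains a $\bB$--fixed point $[\xi]$. The nonempty closed $\bB$--stable set $\cS_\xi$ contains the base point, so $\xi\in\fp^\perp$. Now apply (1) and (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flag}(1)}

We start with two Schubert cells that are tangent along a Springer fibre. Then we bend one of them by means of Deligne's map $F$.

Choose a long simple root $\alpha$. It is conjugate to $\theta$ under the Weyl group. By Lemma~\ref{le:springer}(2), $\cS_{\xi_\alpha}(K)$ therefore contains a submanifold $S$ of dimension $\tau$. Let $\bB'\supseteq\bT$ be the Borel subgroup whose roots are $\alpha$ and the negative roots other than $-\alpha$. Then $\fb+\fb'=\ker\xi_\alpha$.

The Schubert cells of $\bB$ form a finite partition of $M$ into submanifolds, and so do those of $\bB'$. After shrinking, $S$ lies in a cell $Y$ of $\bB$ and in a cell $Y_2$ of $\bB'$. For $y\in S$, the tangent spaces of these cells are the images of $\fb$ and $\fb'$ in $\fg/\fp_y$. As $\fp_y\subseteq\ker\xi_\alpha$,
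\begin{equation}\label{eq:hyp}
 T_yY+T_yY_2\ \text{ is a hyperplane in $T_yM$, for all }y\in S.
\end{equation}
In particular, $\dim Y+\dim Y_2-N\geq\tau-1\geq0$.

Fix $x_0\in S$. Since $\tau\geq p$, there is an analytic map $\kappa$ from a neighbourhood of $x_0$ in $M$ to $R^p$ such that $\kappa(x_0)=0$ and $\kappa|_S$ is a submersion. Put
\[
 \Psi(x):=u_{-\alpha}\big(F(\kappa(x))\big)\cdot x.
\]
Because $F\circ\kappa$ has zero derivative, the derivative of $\Psi$ at $x$ equals that of the translation by the element $u_{-\alpha}(F(\kappa(x)))$. So $\Psi$ is bianalytic on a neighbourhood $U$ of $x_0$. We define $Y_1:=\Psi(Y\cap U)$.

The map $R\times\bB(R)\times\bB'(R)\to G$, $(s,b,b')\mapsto u_{-\alpha}(s)bb'$, is a submersion at $(0,1,1)$. Thus every $g\in G$ near $1$ equals $u_{-\alpha}(s)bb'$ for some $(s,b,b')$ near $(0,1,1)$. By the continuity of $F^{-1}$ and the implicit function theorem, the points $y\in S$ near $x_0$ with
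\[
 by\in U,\qquad\kappa(by)=F^{-1}(s)
\]
form a nonempty manifold of dimension $\tau-p$. For such a $y$, and with $k:=u_{-\alpha}(s)b$, the point $\Psi(by)=ky$ lies in $Y_1$ and in $gY_2=kY_2$. The tangent spaces there are $k_*T_yY$ and $k_*T_yY_2$, and by \eqref{eq:hyp} they are not transversal. Hence $\dim I_1(g_1,g_2)\geq\tau-p$ whenever $g_1^{-1}g_2$ is near $1$. \qed

\subsection{Proof of Theorem~\ref{thm:flag}(2)}

By Lemma~\ref{le:r}, we have to show that $r(Z)\leq\tau$ for every nonempty submanifold $Z\subseteq\cI_1$.

\subsubsection{Simply laced groups}
Here $\tau=N-\hgt\theta^\vee$. By Proposition~\ref{pro:key} it suffices to prove $\iota\leq\tau$. Consider the pairs $([\eta],\fw)$ with $[\eta]\in\proj(\fp^\perp)$, $\fp\subseteq\fw$, $\dim\fw/\fp=\iota$ and $\eta(\fw+[\fw,\fw])=0$. They form a nonempty projective variety on which $\bB$ acts, so one of them is $\bB$--fixed. For this pair, $[\eta]=[\xi_\theta]$, and $\fw$ is spanned by $\ft$ and root vectors.

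We have $\sum_{\beta>0}\langle\beta,\theta^\vee\rangle=2\hgt\theta^\vee$. The root $\theta$ contributes $2$ to this sum. Any other positive root $\beta$ contributes $0$ or $1$, and it contributes $1$ exactly when $\theta-\beta$ is a positive root. So there are $\hgt\theta^\vee-1$ disjoint pairs $\{\beta,\gamma\}$ of positive roots with sum $\theta$. For each of them $[X_{-\beta},X_{-\gamma}]=\pm X_{-\theta}$, so $\fw$ misses one of $X_{-\beta},X_{-\gamma}$. It also misses $X_{-\theta}$. Therefore $\iota\leq N-\hgt\theta^\vee$.

\subsubsection{Good characteristic}
Let $\Phi$ be of type $B_n$, $C_n$, $F_4$ or $G_2$, and let $p$ be good. We use the following known facts about the adjoint group; see \cite[I.5]{SS} and \cite[\S2]{Ja}. Its Lie algebra $\fg_{\mathrm{ad}}$ has a nondegenerate invariant form, under which the annihilator of a parabolic subalgebra is its nilradical. There are finitely many nilpotent orbits, and their orbit maps are separable.

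As $p$ does not divide the index of connection, $\fg\to\fg_{\mathrm{ad}}$ is surjective, and its kernel lies in every $\fp_x$. It follows that the covectors vanishing on some $\fp_x$ form finitely many $\bG$--orbits, all with separable orbit maps.

Take $Z$, $\xi$ and $W$ as in Proposition~\ref{pro:key}. By construction $x(z)\in\cS_{\xi(z)}$. Choose $z_0\in Z$ so that the orbit $\cO$ of $\xi_0:=\xi(z_0)$ has the largest possible dimension. Then $\xi_0$ is not in the closure of any other orbit that meets $\xi(Z)$. So $\xi$ maps a neighbourhood of $z_0$ into $\cO(K)$. By separability, the orbit map $G\to\cO(K)$ has an analytic section $\varsigma$ near $\xi_0$ with $\varsigma(\xi_0)=1$. The map
\[
 z\mapsto\varsigma(\xi(z))^{-1}x(z)
\]
takes its values in $\cS_{\xi_0}(K)$. By Proposition~\ref{pro:key}(1) and (2), its derivative at $z_0$ is injective on $W$. Hence $\cS_{\xi_0}(K)$ contains a submanifold of dimension $\dim W$. The completed local ring of that submanifold is a quotient of the one of $\cS_{\xi_0}$. With Lemma~\ref{le:springer}(3) we obtain $r(Z)\leq\dim W\leq\dim\cS_{\xi_0}\leq\tau$. \qed

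\subsection{Proof of Theorem~\ref{thm:flag}(3)}

By parts (1) and (2), it remains to consider the case where $\Phi$ is not simply laced, $p$ is not good, and $p>\tau$. For the maximal parabolic subgroups, \eqref{eq:tau} gives the following values.
\[
\begin{array}{c|l}
 \Phi&\tau\text{ for }\bP_k\\\hline
 B_n\ (n\geq2)&1+(k-1)(4n-3k-2)/2\ \text{ if }k<n;\quad(n-1)(n-2)/2\ \text{ if }k=n\\
 C_n\ (n\geq3)&(k-1)(4n-3k)/2\\
 F_4&7,\ 12,\ 11,\ 5\\
 G_2&1,\ 2
\end{array}
\]
Also, $\tau$ increases strictly when $\bP$ is made smaller. So a non-maximal $\bP$ has $\tau\geq2$, and it has $\tau\geq3$ in types $F_4$ and $G_2$. The triples left to consider are thus among those in \eqref{eq:exc} and the two triples $(B_n,\bP_1,2)$ and $(G_2,\bP_2,3)$. The next two lemmas complete the proof.

\begin{lemma}
The Kleiman property fails in the cases \eqref{eq:exc}.
\end{lemma}

\begin{proof}
The variety $\bG/\bP$ is also a flag variety of the adjoint group. Grade $\fg_{\mathrm{ad}}$ by the coefficient of the simple root that lies in $\Phi_P$, and let $\fq$ be the sum of the pieces of degree greater than $-p$. It is a proper $\bP$--stable subspace.

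We claim that $\fq$ is a subalgebra. (Such subalgebras are familiar from the theory of nonreduced parabolic subgroups; see Maccan~\cite{Ma}, in particular for $G_2$ with $p=2$.) The only ways in which two roots of $\fq$ add up to a root outside $\fq$ are the negatives of the following:
\[
\begin{array}{ll}
 B_n:&\varepsilon_i+\varepsilon_j,\\
 C_n:&(\varepsilon_1-\varepsilon_j)+(\varepsilon_1+\varepsilon_j),\\
 G_2,\ p=2:&\alpha_1+(\alpha_1+\alpha_2),\\
 G_2,\ p=3:&\alpha_1+(2\alpha_1+\alpha_2),\quad(\alpha_1+\alpha_2)+(2\alpha_1+\alpha_2).
\end{array}
\]
In each case the structure constant is $\pm p$, which proves the claim. The number of roots of negative degree in $\fq$ is $n$, $2n-2$, $2$ and $3$, respectively, so it is at least $p$.

The equivariant map $\pi\colon gy_0\mapsto\Ad(g)\fq$ sends $M$ to a Grassmannian. The kernel of its derivative is a $G$--invariant subbundle $\mathcal D$ of $TM$, say of rank $s$. At $y_0$ it is the image of the normalizer of $\fq$ in $\fg_{\mathrm{ad}}$, so $s\geq p$. Every root has nonzero differential on the maximal torus of the adjoint group. Hence $\fq$ is not an ideal, and $s<N$. Using $N-s$ independent components of $\pi$, we find coordinates $(v,w)\in K^{N-s}\times K^s$ centred at $y_0$ with $\mathcal D=\ker dv$.

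In a small neighbourhood of $y_0$, let $Y_2=\{v_1=0\}$, and let $Y_1$ be the image of
\[
 \jmath(w):=\big(F(w_1,\dots,w_p),0,\dots,0;\,w\big).
\]
The expected dimension is $s-1$. The tangent spaces of $Y_1$ equal $\mathcal D$, and those of any translate $gY_2$ are hyperplanes containing $\mathcal D$. So no common point is transversal, and it suffices to show that $Y_1$ meets $gY_2$ for all $g$ near $1$.

Compose a parametrization of $G$ near $1$ with $F$ in each coordinate. This gives an analytic map $c\mapsto g(c)$ with zero derivative and $g(0)=1$. It is a homeomorphism from a neighbourhood of $0$ in $K^{p\dim G}$ onto a neighbourhood of $1$. The function $v_1(g(c)^{-1}\jmath(w))$ has zero derivative in $c$. It also has zero derivative in $w$, by the invariance of $\mathcal D$. By \eqref{eq:dec}, it equals $F(\kappa(c,w))$ near the origin, with $\kappa$ analytic. The injectivity of $F$ gives $\kappa(0,w)=(w_1,\dots,w_p)$. By the implicit function theorem, for each small $c$ there is a small $w$ with $\kappa(c,w)=0$. Then $\jmath(w)\in Y_1\cap g(c)Y_2$.
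\end{proof}

\begin{lemma}
The Kleiman property holds for $(B_n,\bP_1,2)$ and $(G_2,\bP_2,3)$.
\end{lemma}

\begin{proof}
We may take $m=2$. By Lemma~\ref{le:r}, we must show that $r(Z)<p$ for $Z$ as in Proposition~\ref{pro:key}.

In the first case, $\proj(\fp^\perp)$ has dimension $2n-2$. By Lemma~\ref{le:springer}(1), the closure of every $\bP$--orbit in it contains $[\xi_\theta]$. The dimension of the orbit of this highest weight line is the number of positive roots of the Levi subgroup that are not orthogonal to $\theta=\varepsilon_1+\varepsilon_2$. These are $\varepsilon_2$ and the $\varepsilon_2\pm\varepsilon_j$ with $j\geq3$, so there are $2n-3$ of them. All orbits thus have codimension at most one, and $r(Z)\leq1$ by Lemma~\ref{le:orbit}.

In the second case, $\proj(\fp^\perp)$ has dimension $4$, and $\theta=3\alpha_1+2\alpha_2$. The quotient $Q=\fp^\perp/K\xi_\theta$ has the weights $\alpha_2+j\alpha_1$, $0\leq j\leq3$. None of them is orthogonal to $\alpha_1$, so the Levi subgroup fixes no point of $\proj(Q)$. The unipotent radical $\mathbf U$ of $\bP$ acts trivially on $Q$. The $\mathbf U$--fixed subspace of $\fp^\perp$ is $\bP$--stable, and it is graded by the coefficient of $\alpha_2$. Its part of degree one is again $\bP$--stable, hence zero by Lemma~\ref{le:springer}(1).

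So $\mathbf U$ moves every point $[\eta]\neq[\xi_\theta]$ inside its fibre over $\proj(Q)$, while the Levi subgroup moves its image in $\proj(Q)$. The orbit of $[\eta]$ therefore has dimension at least two. If $\eta(z)\notin K\xi_\theta$ for some $z\in Z$, Lemma~\ref{le:orbit} gives $r(Z)\leq2$.

Otherwise $\eta$ takes all its values in $K\xi_\theta$. By Proposition~\ref{pro:key}(2), $\xi_\theta\circ\ad\omega(u)$ is then a multiple of $\xi_\theta$ for each $u\in W$. Evaluate it on $X_{-\alpha_2}$ and on $X_{-3\alpha_1-\alpha_2}$, whose bracket is $\pm X_{-\theta}$. It follows that $\omega(u)$ has no component along either of these two vectors. By Proposition~\ref{pro:key}(3), it has none along $X_{-\theta}$. As $N=5$, Proposition~\ref{pro:key}(1) gives $r(Z)\leq\dim W\leq2$.
\end{proof}

\end{document}
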